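\documentclass[11pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newcommand{\eps}{\varepsilon}

\title{\Large\bf How to find a clique hidden by an adversary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An adversary looks at a random graph $G(n,\frac12)$, picks $k\ge\eps\sqrt n$ of its vertices, and turns them into a clique. Feige and Grinberg proved that a maximum clique of the resulting graph can almost surely be found in time $n^{O(\log(1/\eps))}$. Their proof rests on a sharp estimate for the Lov\'asz theta function. We give a short elementary proof. Our algorithm compares the largest eigenvalue of each of polynomially many induced subgraphs with a threshold. This keeps every maximum clique and discards all but $k+O(\log n)$ vertices, after which a bounded search suffices. The analysis consists of one inequality for quadratic forms and three applications of Hoeffding's inequality.
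\end{abstract}

\section{Introduction}

Algorithms for the planted clique problem are usually analysed under the assumption that the location of the clique is independent of the surrounding random graph. Feige and Grinberg~\cite{FG} showed that this assumption can be dropped. We present a simpler proof of their theorem. Their argument determines a relaxation of the clique number of the whole graph up to an additive error of $O(\log n)$. We apply a relaxation to neighborhoods instead. There an error as large as $k/5$ does no harm, and the crudest eigenvalue bound is good enough.

\subsection{The random planted clique model}

In $G'\sim G(n,\frac12)$, each pair of the $n$ vertices is an edge with probability $\frac12$, independently of the other pairs. In the classical model~\cite{Jer92,Kuc95}, the input is obtained from $G'$ by completing a uniformly random set of $k$ vertices to a clique. Degrees reveal this set when $k$ is a large multiple of $\sqrt{n\log n}$~\cite{Kuc95}. Alon, Krivelevich and Sudakov~\cite{AKS98} recover it from an eigenvector when $k$ is a large multiple of $\sqrt n$. They reach $k=\eps\sqrt n$ by passing to the common neighborhood of $O(\log(1/\eps))$ clique vertices. Feige and Krauthgamer~\cite{FK00} obtain the same range using the theta function.

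\subsection{The adversarial planted clique model}

In the model $AG(n,p,k)$ of~\cite{FG}, a graph $G'\sim G(n,p)$ is drawn first. An adversary of unlimited power then chooses a set $K$ of $k$ vertices, as an arbitrary function of $G'$. The input $G$ is $G'$ together with all edges inside $K$.

The adversary can place $K$ inside the neighborhood of some other vertex, so $K$ need not be even a maximal clique. The task is to find a maximum clique of $G$, given $G$ and $k$.

\subsection{Our results}

We reprove the main algorithmic theorem of~\cite{FG} (Theorem~1.1 there). We take $\eps\le\frac12$, since the case $\eps=\frac12$ covers all larger values. \emph{Almost surely} means with probability $1-o(1)$ as $n\to\infty$.

\begin{theorem}\label{thm:main}
Fix $0<\eps\le\frac12$, and let $\eps\sqrt n\le k\le n$. There is a deterministic algorithm with running time $n^{O(\log(1/\eps))}$ for which the following holds almost surely over $G'\sim G(n,\frac12)$. For every set $K$ of $k$ vertices, the algorithm outputs a maximum clique of the graph $G$ obtained by planting a clique on $K$.
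\end{theorem}

The entire proof is in Section~\ref{sec:proof}. Section~\ref{sec:more} states two supplements that the proof does not need: the extension to other edge probabilities, and the theta function estimate of~\cite{FG}, which also has a short proof. The results of~\cite{FG} on enumeration in sparse graphs and on hardness of independent set use different methods, and we do not revisit them.

\subsection{Related work}

The only earlier proof of Theorem~\ref{thm:main} that we know is that of~\cite{FG}. It shows that $\vartheta(\bar G)\le k+O(\log n)$ by constructing a dual solution and splitting it into three matrices. These are bounded using sharp norm estimates for random matrices, concentration of eigenvalues, and a dyadic analysis of degrees. An optimal solution of the semidefinite program is then rounded in two stages, and a separate argument locates the maximum clique relative to $K$. For small $\eps$, the whole analysis is applied again inside common neighborhoods, with a union bound over all plantings. Our proof needs none of these steps.

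We do keep two ideas from~\cite{FG}. One is that only $O(\log n)$ vertices outside $K$ can have $3k/4$ neighbors in $K$. The other is to finish with the standard branching algorithm for vertex cover.

The remaining tools are also known. The use of common neighborhoods to handle small $\eps$ is due to~\cite{AKS98}. The eigenvalue bound on the clique number goes back to Lov\'asz~\cite{Lov79}. Buhai, Kothari and Steurer~\cite{BKS23} discuss this bound, and they turn stronger certificates into recovery algorithms in a different semi-random model. Deciding whether a vertex lies in a randomly planted clique by testing an associated subgraph is familiar from search-to-decision reductions~\cite{AAK07}. Our contribution is to observe that the eigenvalue test on common neighborhoods withstands adversarial planting, and leads directly to the branching step for every $\eps$.

\section{The proof}\label{sec:proof}

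Let $A$ be the signed adjacency matrix of $G$, with entries $1$ on edges, $-1$ on non-edges and $0$ on the diagonal. Let $R$ be the signed adjacency matrix of $G'$. For a symmetric matrix $M$, we write $M[U]$ for its principal submatrix on $U$, $\lambda_1(M)$ for its largest eigenvalue, and $\|M\|$ for its operator norm. (Both numbers are $0$ for the empty matrix.) For a vertex set $S$, let $N(S)$ be the set of vertices adjacent in $G$ to all of $S$.

Put $t=\lceil 9\ln n\rceil$. Let $s$ be the least positive integer for which $\delta=2^{1-s}$ satisfies
\begin{equation}\label{eq:delta}
\delta\ln(25/\delta)\le\eps^2/2000 .
\end{equation}
The left side is $O(\sqrt\delta)$, so $s=O(\log(1/\eps))$. We assume throughout that $n$ is large in terms of $\eps$.

\subsection{Finding cliques by testing neighborhoods}

The algorithm has two steps.

\begin{enumerate}
\item Say that a set $S$ of $s$ vertices \emph{passes} if $\lambda_1(A[N(S)])\ge k-s-1$. Let $F$ be the union of all sets that pass.
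\item Starting from $X=F$, run the following recursion to depth at most $t$. If $X$ is a clique, record it. Otherwise pick two non-adjacent vertices $u,v\in X$, and recurse on $X\setminus\{u\}$ and on $X\setminus\{v\}$. Output a largest recorded clique, if there is one.
\end{enumerate}

A set $S$ fails precisely when the integer matrix $(k-s-1)I-A[N(S)]$ is positive definite, which can be decided exactly in polynomial time. The running time on every input is therefore $(n^s+2^t)\,n^{O(1)}=n^{O(\log(1/\eps))}$.

Randomness enters only through the following properties of $G'$. They do not refer to the adversary, and are proved in Section~\ref{sec:random}.

\begin{proposition}\label{pro:random}
Almost surely, $G'\sim G(n,\frac12)$ has these three properties.
\begin{enumerate}
\item[(a)] Every set of $s$ vertices has at most $\delta n$ common neighbors.
\item[(b)] For every set $K$ of $k$ vertices, fewer than $t$ vertices outside $K$ have at least $3k/4$ neighbors in $K$.
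\item[(c)] Every set $U$ of at most $k+\delta n$ vertices satisfies $\|R[U]\|\le k/10$.
\end{enumerate}
\end{proposition}

Fix such a graph $G'$ and an arbitrary choice of $K$. We first check that step~1 loses nothing.

\begin{lemma}\label{lem:keep}
Every clique $Q$ of $G$ with $|Q|\ge k$ is contained in $F$.
\end{lemma}

\begin{proof}
Let $S$ be any $s$ vertices of $Q$. Then $Q\setminus S$ is a clique inside $N(S)$, and its indicator vector has Rayleigh quotient $|Q|-s-1\ge k-s-1$. Hence $S$ passes.
\end{proof}

Next we show that a set can pass only if its common neighborhood contains most of $K$.

\begin{lemma}\label{lem:small}
$|F|<k+t$.
\end{lemma}

\begin{proof}
Suppose that $S$ passes, and let $U=N(S)$. A vertex outside $K$ has the same neighbors in $G$ as in $G'$. So $|U|\le k+\delta n$ by (a), and then $\|R[U]\|\le k/10$ by (c).

Let $x$ be a unit vector supported on $U$, and let $y$ agree with $x$ on $K$ and vanish elsewhere. Planting replaces the off-diagonal entries of $R[K]$ by ones. Thus, by Cauchy--Schwarz,
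\begin{equation}\label{eq:key}
x^TAx\;=\;x^TRx-y^TRy+\Big(\sum_i y_i\Big)^2-\|y\|^2\;\le\;2\|R[U]\|+|U\cap K| .
\end{equation}
Since $S$ passes, we get $|U\cap K|\ge k-s-1-k/5\ge 3k/4$. Every vertex of $S$ is adjacent to all of $U\cap K$. Hence every vertex of $F\setminus K$ has at least $3k/4$ neighbors in $K$, and (b) gives $|F\setminus K|<t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $Q$ be a maximum clique of $G$. As $|Q|\ge k$, the two lemmas give $Q\subseteq F$ and $|F\setminus Q|<t$. Of any two non-adjacent vertices, at least one is outside $Q$. So some branch of step~2 deletes only vertices of $F\setminus Q$. After fewer than $t$ deletions this branch records a clique containing $Q$, which must be $Q$ itself.
\end{proof}

\subsection{Verifying the properties of the random graph}\label{sec:random}

We use Hoeffding's inequality~\cite{Hoe63}: if $Z$ is a sum of independent random variables, the $i$th of which lies in an interval of length $\ell_i$, then for $a>0$,
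\[
\Pr[Z-\mathbb{E}Z\ge a]\le\exp\Big(-2a^2\Big/\sum_i\ell_i^2\Big).
\]

\begin{proof}[Proof of Proposition~\ref{pro:random}]
(a) The number of common neighbors of $s$ given vertices is binomial, with $n-s$ trials and mean at most $\delta n/2$. So (a) fails with probability at most $n^se^{-\delta^2n/2}=o(1)$.

\medskip
(b) If (b) fails, some two disjoint sets of sizes $k$ and $t$ are joined by at least $3kt/4$ edges. For two given sets this has probability at most $e^{-kt/8}\le n^{-9k/8}$. There are at most $n^{k+t}$ pairs of sets, so (b) fails with probability at most $n^{t-k/8}=o(1)$.

\medskip
(c) Passing to a principal submatrix does not increase the norm. So it suffices to treat sets of size $m=\min\{n,\lfloor k+\delta n\rfloor\}$. Note that $m\ge\delta n$.

We use the usual net argument (see~\cite[Chapter~4]{Ver18}). Take a maximal set $\mathcal N$ of unit vectors in $\mathbb R^m$ with pairwise distances above $1/4$. The balls of radius $1/8$ around them are disjoint and lie in a ball of radius $9/8$, so $|\mathcal N|\le9^m$. Given a symmetric matrix $M$, choose a unit vector $z$ with $|z^TMz|=\|M\|$, and $x\in\mathcal N$ with $\|z-x\|\le1/4$. Then
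\[
|z^TMz-x^TMx|=|(z-x)^TM(z+x)|\le\|M\|/2,
\]
so $|x^TMx|\ge\|M\|/2$.

Thus if (c) fails, then $|x^TR[U]x|\ge k/20$ for some $U$ of size $m$ and some $x\in\mathcal N$. For fixed $U$ and $x$, the terms of $x^TR[U]x=\sum_{i<j}2x_ix_jR_{ij}$ are independent and have mean zero. They lie in intervals of lengths $4|x_ix_j|$, whose squares sum to at most $8$. So this event has probability at most $2e^{-k^2/1600}$. By~\eqref{eq:delta} and $\eps^2n\le k^2$, the number of pairs $(U,x)$ is at most
\[
\binom nm9^m\le\Big(\frac{9en}{m}\Big)^m\le\Big(\frac{25}{\delta}\Big)^{k+\delta n}\le\Big(\frac{25}{\delta}\Big)^{k}e^{k^2/2000}.
\]
Hence (c) fails with probability at most $2(25/\delta)^ke^{-k^2/8000}=o(1)$.
\end{proof}

\section{Additional results}\label{sec:more}

The proof gives somewhat more than Theorem~\ref{thm:main} states. For fixed $\eps$, the failure probability is $e^{-\Omega(\sqrt n)}$, and step~2 records \emph{every} maximum clique. The algorithm also certifies its answer. Indeed, Lemma~\ref{lem:keep} holds for all graphs, so whenever $|F|<k+t$ and the output has at least $k$ vertices, the output is a maximum clique. Finally, $k$ need not be known, since one can try all values and keep the largest clique found.

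Appendix~B of~\cite{FG} extends the algorithm there to other edge probabilities. Our proof covers this extension after a change of parameters, given in Appendix~\ref{app:p}.

\begin{theorem}\label{thm:p}
Fix $0<c<1$ and $0<\eps\le\frac12$. Let $n^{-1/3}\le p\le c$ and $\eps\sqrt{np}\le k\le n$. Then the conclusion of Theorem~\ref{thm:main} holds for $G'\sim G(n,p)$. The algorithm is given $p$, and the constant in the exponent of its running time depends on $c$.
\end{theorem}

Although we bypassed the theta function, its value on these graphs is of interest in itself. Appendix~\ref{app:theta} gives a short proof of the estimate in~\cite[Theorem~2.2]{FG}, in the following form. Here $\bar G$ is the complement of $G$.

\begin{theorem}\label{thm:theta}
Let $k\ge10\sqrt n$. With probability $1-e^{-\Omega(\sqrt n)}$ over $G'\sim G(n,\frac12)$, every choice of $K$ gives $k\le\vartheta(\bar G)\le k+9\ln n$.
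\end{theorem}

\appendix

\section{Changing the edge probability}\label{app:p}

\begin{proof}[Proof of Theorem~\ref{thm:p}]
Let $q=1-p\ge1-c$. In $A$ and $R$, give non-edges the value $-p/q$. The off-diagonal entries of $R$ then have mean zero and lie in an interval of length $1/q$. Run the same algorithm with
\[
\delta=\Big(\frac{q^4\eps^2p}{2000}\Big)^{4/3},\qquad
s=\Big\lceil\frac{\ln(2/\delta)}{\ln(1/p)}\Big\rceil,\qquad
t=\Big\lceil\frac{3\ln n}{q^2}\Big\rceil .
\]
For fixed $c$ we have $s=O(\log(1/\eps))$ and $t=O(\log n)$, which gives the running time. Also $p^s\le\delta/2$, $\delta^2n=\Omega(n^{1/9})$ and $k\ge\eps n^{1/3}$. Since $\ln(25/\delta)\le9\delta^{-1/4}$, we have $\delta n\ln(25/\delta)\le q^4k^2/200$.

In Proposition~\ref{pro:random}, replace $3k/4$ by $(1-q/2)k$, and $k/10$ by $qk/5$. The three union bounds of Section~\ref{sec:random} become
\[
n^se^{-\delta^2n/2},\qquad
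n^{k+t}e^{-q^2kt/2}\le n^{t-k/2},\qquad
2\Big(\frac{25}{\delta}\Big)^{k+\delta n}e^{-q^4k^2/100}\le e^{O(k\log n)-q^4k^2/200},
\]
and all three tend to zero.

Lemma~\ref{lem:keep} and inequality~\eqref{eq:key} do not depend on the value given to non-edges. A set $S$ that passes now satisfies
\[
|N(S)\cap K|\ge k-s-1-2qk/5\ge(1-q/2)k .
\]
So again $|F|<k+t$, and step~2 finds a maximum clique.
\end{proof}

\section{Bounding the theta function}\label{app:theta}

We use the dual matrix of~\cite{FG}, which adapts that of~\cite{FK00}. The saving comes from writing its off-diagonal block as a product.

Two published facts are needed. First, $\vartheta(\bar G)$ is the minimum of $\lambda_1(M)$ over symmetric matrices $M$ that equal $1$ on the diagonal and on the edges of $G$, and it is at least the clique number of $G$~\cite{Lov79}. Second, $\|R\|\le3\sqrt n$ with probability $1-e^{-\Omega(n)}$. This holds because $\|R\|=(2+o(1))\sqrt n$ almost surely~\cite{FK81}, and each extreme eigenvalue of $R$ deviates from its median by more than $a$ with probability at most $4e^{-a^2/32}$~\cite{AKV02}.

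\begin{proof}[Proof of Theorem~\ref{thm:theta}]
The lower bound holds because $K$ is a clique. For the upper bound, assume that $\|R\|\le3\sqrt n$ and that Proposition~\ref{pro:random}(b) holds. This has probability $1-e^{-\Omega(\sqrt n)}$.

Let $Z$ consist of $K$ and all vertices with at least $3k/4$ neighbors in $K$, and let $Y$ be the set of remaining vertices. Then $z=|Z|\le k+t-1\le k+9\ln n$. Let $R_{YZ}$ be the submatrix of $R$ with rows $Y$ and columns $Z$, and let $r_v$ be the average of its row $v$. By the definition of $Z$,
\[
r_v\le\frac{k/2+t}{z}\le\frac12+o(1).
\]
Let $D$ be the diagonal matrix with entries $1/(1-r_v)$, and let $J$ be the $z\times z$ all-ones matrix. Define
\[
B=D\,R_{YZ}\,(I-J/z),\qquad
M=\begin{pmatrix}J&B^T\\ B&I+R[Y]\end{pmatrix}.
\]
The entry $B_{vj}=(R_{vj}-r_v)/(1-r_v)$ equals $1$ whenever $vj$ is an edge, so $\vartheta(\bar G)\le\lambda_1(M)$. Since $I-J/z$ is an orthogonal projection, $\|B\|\le(2+o(1))\|R\|$.

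The rows of $B$ sum to zero, so the indicator vector of $Z$ is an eigenvector of $M$ with eigenvalue $z$. For a unit vector $x$ orthogonal to it, the block $J$ contributes nothing to $x^TMx$, and therefore
\[
x^TMx\le\|B\|+1+\|R\|\le(9+o(1))\sqrt n<z .
\]
Hence $\lambda_1(M)=z\le k+9\ln n$.
\end{proof}

\end{document}
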